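\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\title{Exact modulus of continuity and multifractal analysis of fractional stable fields on the Sierpi\'nski gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact modulus of continuity of the fractional stable field $(-\Delta)^{-s}W_{K,\alpha}$ on the Sierpi\'nski gasket, for every $\alpha\in(0,2)$, every $s$ for which the paths are continuous, and Neumann or Dirichlet boundary conditions. The modulus is a pure power. Its limiting constant is given by the largest jump of the noise for $s<1$, by the normal derivatives at the vertices for $s>1$, and by both for $s=1$. We then compute the Hausdorff dimension of the set where the pointwise H\"older exponent is at most $h$. In general it is neither affine nor concave in $h$. The main estimate holds on all compact Barlow fractional spaces.
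\end{abstract}

\noindent{\footnotesize{\it Keywords:} Fractional stable fields, fractional Riesz kernels, modulus of continuity, multifractal spectrum.}\\
{\footnotesize{\it 2020 Mathematics Subject Classification.} Primary: 60G52, 60G17; Secondary: 60G60, 28A80.}

\tableofcontents

\section{Introduction}

The regularity of a moving average stable process is governed by the jumps of its noise. For linear fractional stable motion on the line, Takashima \cite{Tak} showed that the paths lie in the critical H\"older space, of order $H-1/\alpha$, and related their modulus of continuity to these jumps. Ayache and Hamonier \cite{AH} extended the first result to the multifractional case by a wavelet method. Building on Jaffard's work on L\'evy processes \cite{Jaf}, Balan\c ca \cite{Bal} proved that the multifractal spectrum of linear fractional stable motion is affine with slope $\alpha$.\\

On the Sierpi\'nski gasket $K$, fractional Gaussian fields were studied in \cite{BLG,BC}. Baudoin and Lacaux \cite{BL} introduced their stable counterpart
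\[
X(x)=\int_K G_s(x,z)\,W_{K,\alpha}(dz),
\]
where $G_s$ is the kernel of $(-\Delta)^{-s}$ and $W_{K,\alpha}$ is a symmetric $\alpha$-stable random measure, $0<\alpha<2$. Write $d_h=\log_23$, $d_w=\log_25$ and $\eta_s=\min(s,1)d_w-d_h$. Their regularity theorem \cite[Section 3.4]{BL} says that $X$ is unbounded if $s\le d_h/d_w$, and that otherwise, at small distances,
\begin{equation}\label{BLbound}
|X(x)-X(y)|\le C\,d(x,y)^{\eta_s}|\ln d(x,y)|^{\beta_s+1/2},\qquad \beta_s=\mathbf 1_{\{s\ge1\}}.
\end{equation}
They remove the term $1/2$ when $\alpha<1$. They give no matching lower bound, and they conjecture that the exponent $\eta_s$ is optimal for the kernel $G_s$ when $s<1$.\\

Our first result, Theorem \ref{main}, replaces \eqref{BLbound} by an identity. For all $\alpha\in(0,2)$ and $s>d_h/d_w$, the limit
\[
\lim_{\delta\to0}\ \sup_{0<d(x,y)\le\delta}\frac{|X(x)-X(y)|}{d(x,y)^{\eta_s}}
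\]
is almost surely positive and finite. We identify it, together with its local version at every point of $K$. For $s<1$ it is a deterministic multiple of the largest jump of the noise. For $s>1$ it is carried by the vertices of the gasket, and for $s=1$ both contributions appear. The conjecture on $G_s$ is proved along the way. The main step is to show that the LePage series of $X$ converges in the Lipschitz seminorm of the pseudometric $\sup_z|G_s(x,z)-G_s(y,z)|$. This step uses heat kernel upper bounds and no chaining.\\

Our second result, Theorem \ref{spectrum}, measures how many points are less regular than any given power $d(x,y)^h$. The affine function known from the line is only one branch of the answer. The other involves the products of the matrices which extend harmonic functions from a cell to its subcells. We determine exactly when this second branch is present, and show that it can destroy concavity.\\

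The plan is as follows. Section 2 contains the kernel estimates. Section 3 proves the exact modulus of continuity and Section 4 treats pointwise exponents; Neumann and Dirichlet conditions are handled together. Section 5 deals with Barlow fractional spaces.

\section{Sierpi\'nski gasket and fractional Riesz kernels}

\subsection{The gasket and its heat kernels}

Background for this subsection and the next can be found in \cite{Kig,BP,Bar}. Let $V_0=\{q_0,q_1,q_2\}$ be the vertices of a unit equilateral triangle, $F_i(x)=(x+q_i)/2$, and $K=\bigcup_iF_i(K)$ the gasket. It carries the Euclidean distance $d$ and the normalized Hausdorff measure $\mu$, with $\mu(B(x,r))\asymp r^{d_h}$ for $r\le 1$. Balls are closed. For a word $w$ of length $|w|=n$ on $\{0,1,2\}$, put $F_w=F_{w_1}\circ\dots\circ F_{w_n}$ and call $K_w=F_w(K)$ an $n$-cell. Let $V_n=\bigcup_{|w|=n}F_w(V_0)$ and $V_*=\bigcup_nV_n$. Disjoint $n$-cells are at distance at least $2^{-n-1}$. If $x,y$ lie in two different $n$-cells meeting at $z$, then $d(x,z)+d(z,y)\le2d(x,y)$.

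Throughout the paper $0<\alpha<2$, $s>d_h/d_w$, and
\[
\nu=\frac{d_h}{d_w},\qquad \theta=d_w-d_h,\qquad \eta=sd_w-d_h,\qquad \eta_s=\min(\eta,\theta),\qquad H=\eta+\frac{d_h}\alpha .
\]
The letters $c,C$ denote positive constants which may change from line to line. We write
\[
[f]_{\beta,E}=\sup_{x\neq y\in E}\frac{|f(x)-f(y)|}{d(x,y)^\beta},\qquad \Lambda^\beta_z(f)=\lim_{r\to0}[f]_{\beta,B(z,r)} .
\]
The standard Dirichlet form $\cE$ on $K$ satisfies
\begin{equation}\label{resistance}
|f(x)-f(y)|^2\le Cd(x,y)^\theta\,\cE(f,f).
\end{equation}
Let $L=-\Delta$, with either Neumann conditions (then we set $\iota=1$) or Dirichlet conditions on $V_0$ (then $\iota=0$). A superscript $D$ marks an object which is always the Dirichlet one. The semigroup $P_t=e^{-tL}$ has a continuous kernel $p_t(x,y)=\iota+\sum_{j\ge1}e^{-\lambda_jt}\Phi_j(x)\Phi_j(y)$, with $\lambda_j>0$. For all integers $k\ge0$ and all $M>0$,
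\begin{equation}\label{heat}
\begin{aligned}
|\partial_t^kp_t(x,y)|&\le Ct^{-k-\nu}\big(1+d(x,y)/t^{1/d_w}\big)^{-M},&&t\le1,\\
|\partial_t^k(p_t(x,y)-\iota)|&\le Ce^{-ct},&&t\ge1 .
\end{aligned}
\end{equation}
The first line follows from the sub-Gaussian upper bound of \cite{BP}, which passes to time derivatives by \cite[Theorem 4]{Dav}. The second follows from the spectral expansion. In particular
\begin{equation}\label{tail}
\int_{d(x,y)>r}p_t(x,y)\,\mu(dy)\le C\big(t^{1/d_w}/r\big)^M,\qquad t\le 1.
\end{equation}
By the exit time estimate of \cite{BP}, we also have $1-P_t1=O(t^M)$ uniformly on compact subsets of $K\setminus V_0$.

For an integer $M>a>0$, the formula $L^a=c\int_0^\infty t^{-1-a}(I-P_t)^Mdt$ gives the moment inequality
\begin{equation}\label{moment}
\|L^af\|_p\le C\|f\|_p^{1-a/M}\|L^Mf\|_p^{a/M},\qquad 1\le p\le\infty.
\end{equation}
Together with \eqref{heat}, it yields
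\begin{equation}\label{analytic}
\|L^aP_tf\|_\infty\le Ct^{-a}\|f\|_\infty,\qquad t\le1 .
\end{equation}

\subsection{Harmonic functions}

Harmonic functions modulo constants form a Euclidean plane for the scalar product $\cE$. On it we define $A_w\psi=\psi\circ F_w$. Let $\psi_i$ be the harmonic function equal to $0$ at $q_i$ and to $-1/2$ at the two other points of $V_0$. The operator $A_i$ is symmetric. It has the eigenvalue $3/5=2^{-\theta}$ on $\psi_i$, and the eigenvalue $1/5$ on the orthogonal line. The $A_i$ have no common eigenvector, and $\varrho=(5/3)^2\|A_iA_j\|<1$ for $i\ne j$. Using the determinant for the lower bound, we get
\begin{equation}\label{products}
2^{-|w|\bar\chi}\le\|A_w\|\le2^{-|w|\theta}\varrho^{\,\#\{j:\,w_j\ne w_{j+1}\}/2},\qquad \bar\chi:=\log_2(5/\sqrt3)<d_h .
\end{equation}
In particular $[\psi]_{\theta,K}\le C\osc_K\psi$ for harmonic $\psi$.

Let $\Pi_wf$ be the harmonic function on $K_w$ which agrees with $f$ on $F_w(V_0)$. If $G_1^D$ is the Dirichlet Green function and $f$ is in the domain of $L$, then
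\begin{equation}\label{green}
(f-\Pi_wf)\circ F_w=5^{-|w|}\int_KG_1^D(\cdot,z)\,Lf(F_wz)\,\mu(dz).
\end{equation}
The normal derivative of a function $f$ at $z=F_w(q_i)$, on the side $K_w$, is
\begin{equation}\label{normal}
\lim_{k\to\infty}(5/3)^{|w|+k}\sum_{j\ne i}\big(f(z)-f(F_wF_i^kq_j)\big),
\end{equation}
when this limit exists. A point of $V_0$ has one side and a point of $V_*\setminus V_0$ has two. We choose one side for each $z\in V_*$ and denote the corresponding derivative by $\partial f(z)$.

Near $z\in V_*$, define $\psi_z=\pm(3/5)^{|w|}\psi_i\circ F_w^{-1}$ on each side $K_w$, where $z=F_w(q_i)$. The sign is $+$ on the chosen side and $-$ on the other. Then $\partial\psi_z(z)=1$, and we set
\[
\gamma(z)=\Lambda_z^\theta(\psi_z)\in(0,\infty).
\]
By similarity, $\gamma$ takes one value on $V_0$ and one value on $V_*\setminus V_0$. For $z\notin V_*$ we put $\psi_z=0$.

\begin{definition}
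A function $f$ is regular at $z$ if $\Lambda_z^\theta(f-a\psi_z)=0$ for some $a\in\mathbb R$.
\end{definition}

If $z\notin V_*$ this means $\Lambda_z^\theta(f)=0$. If $z\in V_*$, it implies that $\partial f(z)$ exists and equals $a$, and that $\Lambda^\theta_z(f)=\gamma(z)|\partial f(z)|$.

\subsection{Increments of the fractional Riesz kernels}

The Riesz kernel is the continuous function
\[
G_s(x,y)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}(p_t(x,y)-\iota)\,dt=\sum_{j\ge1}\lambda_j^{-s}\Phi_j(x)\Phi_j(y).
\]
Given $x,y\in K$, we use the notation
\[
g=G_s(x,\cdot)-G_s(y,\cdot),\qquad \rho_s(x,y)=\|g\|_\infty,\qquad u_t=p_t(x,\cdot)-p_t(y,\cdot).
\]
Since $u_t=L^sP_tg$, \eqref{analytic} gives
\begin{equation}\label{ut}
\|u_t\|_\infty\le Ct^{-s}\rho_s(x,y),\qquad t\le1 .
\end{equation}
We first remove the logarithm from the kernel bound of \cite[Section 2.4]{BL} for $s\ge1$. The case $s=1$ is the classical Lipschitz property of Green functions in the resistance metric \cite{Kig2}.

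\begin{proposition}\label{rho}
We have $\rho_s(x,y)\le Cd(x,y)^{\eta_s}$. If $s\le1$, then $g(y)\le g\le g(x)$ on $K$.
\end{proposition}

\begin{proof}
For $s\le1$, $\cE_s(f,f')=\langle L^{s/2}f,L^{s/2}f'\rangle$ is a Dirichlet form. Its domain consists of continuous functions because $s>\nu$, and $\cE_s(g,f)=f(x)-f(y)$. In particular $g(x)-g(y)=\cE_s(g,g)\ge0$. Let $T$ be the projection of $\mathbb R$ onto $[g(y),g(x)]$ and let $f=g-T(g)+T(0)$. This is a nondecreasing normal contraction of $g$, and $f(x)=f(y)$. The Markov property gives $\cE_s(f,f)\le\cE_s(g,f)=0$. So $f$ is constant, and $g=T(g)$.

For $s=1$, \eqref{resistance} now gives $\osc_Kg=\cE(g,g)\le Cd(x,y)^\theta$. As $g$ vanishes somewhere, $\rho_1(x,y)\le Cd(x,y)^\theta$. By \eqref{heat} and by \eqref{ut} with $s=1$,
\begin{equation}\label{ut2}
\|u_t\|_\infty\le C\min\big(t^{-\nu},d(x,y)^\theta/t\big)\quad(t\le1),\qquad \|u_t\|_\infty\le Cd(x,y)^\theta e^{-ct}\quad(t\ge1).
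\end{equation}
Integration against $t^{s-1}dt$ proves the bound for $s\ne1$.
\end{proof}

The next lemma shows that \eqref{ut} improves itself to an off-diagonal estimate with the same factor $\rho_s(x,y)$. A similar self-improvement is known for gradients of heat kernels, see \cite{Dun}.

\begin{lemma}\label{local}
Let $\delta(z)=d(z,\{x,y\})$ and $g_r=\frac1{\Gamma(s)}\int_0^{r^{d_w}}t^{s-1}u_t\,dt$. For every $M>0$ there is $C$ such that, for all $x,y,z\in K$ and $t,r\in(0,1]$,
\[
|u_t(z)|\le C\rho_s(x,y)\,t^{-s}\big(1+\delta(z)/t^{1/d_w}\big)^{-M},\qquad |g_r(z)|\le C\rho_s(x,y)\big(1+\delta(z)/r\big)^{-M}.
\]
\end{lemma}

\begin{proof}
We may assume $M>sd_w$. Put $\rho=\rho_s(x,y)$ and
\[
Q=\sup_{t\le1,\ z\in K}t^s|u_t(z)|\big(\delta(z)/t^{1/d_w}\big)^M ,
\]
which is finite by \eqref{heat} since $s>\nu$. For $\eps\in(0,1/2)$, write $u_t(z)=\int p_{(1-\eps)t}(z,\cdot)u_{\eps t}\,d\mu$. On $B(z,\delta(z)/2)$ we have $\delta\ge\delta(z)/2$, and we bound $u_{\eps t}$ using $Q$. Outside this ball we use \eqref{ut} and \eqref{tail}. This gives
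\[
Q\le2^M\eps^{M/d_w-s}Q+C\eps^{-s}\rho .
\]
For a small fixed $\eps$ we obtain $Q\le C\rho$. With \eqref{ut}, this is the first estimate.

Integrating it gives $|g_r(z)|\le C\rho(r/\delta(z))^M$, so it remains to prove $\|g_r\|_\infty\le C\rho$. We have
\[
g-g_r=\phi_s(r^{d_w}L)g,\qquad \phi_a(\lambda)=\frac1{\Gamma(a)}\int_\lambda^\infty t^{a-1}e^{-t}dt .
\]
For $0<a\le1$, $\phi_a$ is completely monotone and $\phi_a(0)=1$. By Bernstein's theorem $\phi_a(r^{d_w}L)$ is an average of the $P_t$, hence a contraction of $L^\infty$. For $a>1$ we have $\phi_a(\lambda)=\phi_{a-1}(\lambda)+\lambda^{a-1}e^{-\lambda}/\Gamma(a)$. By induction and \eqref{analytic}, $\phi_s(r^{d_w}L)$ is bounded on $L^\infty$ uniformly in $r\le1$.
\end{proof}

\subsection{Local H\"older constants of the kernels}

Away from its pole, the kernel behaves like a function in the domain of the Laplacian. The argument below is in the spirit of the local analysis of such functions in \cite{BST,Tep}.

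\begin{lemma}\label{regular}
Let $\xi\in K$, let $b$ be measurable with $|b(t)|\le Ct^{s-1}$, and let $f=\int_0^\infty b(t)(p_t(\cdot,\xi)-\iota)\,dt$. Then $f$ is regular at every $z\ne\xi$. If $s>1$, it is also regular at $z=\xi$.
\end{lemma}

\begin{proof}
Let $f_\eps$ be the integral over $t\ge\eps$. By \eqref{heat}, $f_\eps\to f$ uniformly, and $Lf_\eps$ has a limit $\ell$ in $L^1$ of a neighborhood of $z$. For $s>1$ this holds in $L^1(K)$, since $\|\partial_tp_t(\cdot,\xi)\|_1\le C/t$. By \eqref{green} and Proposition \ref{rho} for $G_1^D$, the small cells $K_w$ containing $z$ satisfy
\begin{equation}\label{approx}
[f-\Pi_wf]_{\theta,K_w}\le C\|\ell\|_{L^1(K_w)}\longrightarrow0\qquad\text{as }|w|\to\infty .
\end{equation}
If $z\notin V_*$, these cells are neighborhoods of $z$, and the address of $z$ changes letter infinitely often. By \eqref{products}, $\Lambda_z^\theta(\Pi_wf)=0$ for each $w$. So $\Lambda^\theta_z(f)=0$.

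Let $z\in V_*$, and consider the version of the seminorm $\Lambda_z^\theta$ restricted to one side of $z$. The function $\Pi_wf$ is the sum of a constant, a multiple of $\psi_z$, and a function corresponding to the eigenvalue $1/5$. The last one has seminorm zero. By \eqref{approx}, $f$ is at distance zero from the line $\mathbb R\psi_z$, hence from one of its elements. The coefficient is the normal derivative of $f$ on this side, multiplied by the sign used in $\psi_z$.

When there are two sides, it remains to see that the two normal derivatives are opposite. Let $\tau_n$ be the function which is harmonic on each $n$-cell and equals $\mathbf 1_{\{z\}}$ on $V_n$. For $f_\eps$, the sum of the two expressions \eqref{normal} at level $n$ is $\cE(f_\eps,\tau_n)=\int\tau_nLf_\eps\,d\mu$. For $f$ it is therefore $\int\tau_n\ell\,d\mu$, which tends to $0$.
\end{proof}

We turn to the pole. The following lemma proves the optimality of the exponent conjectured in \cite[Section 2.4]{BL}.

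\begin{lemma}\label{pole}
For $\xi\notin V_0$ we have $\limsup_{y\to\xi}|G_s(\xi,\xi)-G_s(y,\xi)|/d(y,\xi)^\eta>0$. Moreover, for every compact $E\subset K\setminus V_0$,
\[
\omega_E(r):=\inf_{\xi\in E}\ \sup_{y\in B(\xi,r)}|G_s(\xi,\xi)-G_s(y,\xi)|\ge r^{\eta+o(1)}\qquad\text{as }r\to0 .
\]
\end{lemma}

\begin{proof}
Let $\xi\in E$ and let $t$ be small. By \eqref{tail}, $p_{t/2}(\xi,\cdot)$ has mass at least $1/2$ in a ball of radius $Ct^{1/d_w}$. The Cauchy--Schwarz inequality gives $p_t(\xi,\xi)\ge ct^{-\nu}$. Hence $p_t(\xi,\xi)-p_{Rt}(\xi,\xi)\ge ct^{-\nu}$ for a large fixed $R$ and all small $t$. Since $\lambda^s(e^{-\lambda}-e^{-R\lambda})\le C(1-e^{-\lambda})$ for $\lambda>0$,
\[
G_s(\xi,\xi)-P_tG_s(\cdot,\xi)(\xi)=\sum_j\lambda_j^{-s}(1-e^{-\lambda_jt})\Phi_j(\xi)^2\ge ct^{s-\nu}.
\]
As $1-P_t1(\xi)=O(t^M)$ for every $M$, we deduce
\[
\int_Kp_t(\xi,y)\,|G_s(\xi,\xi)-G_s(y,\xi)|\,\mu(dy)\ge ct^{\eta/d_w}.
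\]
If the upper limit in the statement were zero, the left side would be $o(t^{\eta/d_w})$ by \eqref{heat}. For the second claim take $t=r^{(1+\eps)d_w}$. By \eqref{tail}, the complement of $B(\xi,r)$ contributes $O(r^{\eps M})$ for every $M$. So $\omega_E(r)\ge cr^{(1+\eps)\eta}$ for small $r$.
\end{proof}

\begin{proposition}\label{kappa}
Let $s\le1$. There is a constant $\kappa_s\in(0,\infty)$, the same for both boundary conditions, such that $\Lambda_\xi^\eta(G_s(\cdot,\xi))=\kappa_s$ for $\mu$-almost every $\xi$.
\end{proposition}

\begin{proof}
The Borel function $\kappa(\xi)=\Lambda_\xi^\eta(G_s(\cdot,\xi))$ is bounded by Proposition \ref{rho}, and positive off $V_0$ by Lemma \ref{pole}. Fix $\xi\notin V_*$ and a letter $i$. Let $Z$ be the Brownian motion on $K$ started at $F_i\xi$, and $\tau$ its hitting time of $F_i(V_0)$. By scaling and the strong Markov property, for $x\in K_i$,
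\[
p_t(x,F_i\xi)=3\,p^D_{5t}(F_i^{-1}x,\xi)+\E\big[p_{t-\tau}(x,Z_\tau);\,\tau<t\big].
\]
We integrate the increments in $x$ against $t^{s-1}dt/\Gamma(s)$. Up to an additive constant, this gives
\[
G_s(x,F_i\xi)=2^{-\eta}G_s^D(F_i^{-1}x,\xi)+\sum_{z\in F_i(V_0)}\int_0^\infty b_z(t)(p_t(x,z)-\iota)\,dt ,
\]
where $\Gamma(s)b_z(t)=\E[(t+\tau)^{s-1};Z_\tau=z]\le t^{s-1}$. By Lemma \ref{regular}, the last sum is regular at $F_i\xi\notin V_*$. Hence $\kappa(F_i\xi)=\kappa^D(\xi)$.

In the Dirichlet case this says that $\kappa^D$, read on addresses, is invariant under the Bernoulli shift. So it is almost everywhere constant. The same identity then shows that the Neumann function equals this constant almost everywhere.
\end{proof}

\section{Exact modulus of continuity}

\subsection{Background on LePage series}

Consider three independent sequences: the arrival times $(T_j)$ of a unit rate Poisson process, independent uniform signs $(\epsilon_j)$, and independent points $(\xi_j)$ with law $\mu$. Put
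\[
a_j=c_\alpha\epsilon_jT_j^{-1/\alpha},\qquad c_\alpha=\Big(\int_0^\infty x^{-\alpha}\sin x\,dx\Big)^{-1/\alpha}.
\]
For $f\in L^\alpha(K,\mu)$ the series $\sum_ja_jf(\xi_j)$ converges almost surely, and these sums have the joint laws of the stable integrals $W_{K,\alpha}(f)$, see \cite[Chapter 3]{ST}. In particular the sum is symmetric $\alpha$-stable with scale $\|f\|_\alpha$. We realize the noise in this way, so that it has a jump $a_j$ at $\xi_j$, and we set
\[
X_N=\sum_{j\le N}a_jG_s(\cdot,\xi_j),\qquad X=\lim_{N\to\infty}X_N .
\]
Thus $X$ is a version of the field denoted by $\widetilde X_{s,\alpha}$ or $\widetilde X^D_{s,\alpha}$ in \cite{BL}. All continuous versions have the same law. When we condition on $(T_j)$, we use that $|a_j|\asymp j^{-1/\alpha}$, with constants depending on $(T_j)$.

\subsection{Sample paths regularity}

\begin{theorem}\label{main}
Let $\alpha\in(0,2)$ and $s>d_h/d_w$, with either boundary condition. Almost surely the following holds.
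\begin{enumerate}
\item The field $X$ is H\"older continuous of order $\eta_s$ on $K$. If $s\ge1$, then $\partial X(z)$ exists for all $z\in V_*$.
\item For every $z\in K$,
\[
\Lambda_z^{\eta_s}(X)=\begin{cases}\kappa_s|a_j|&\text{if $z=\xi_j$ and $s\le1$,}\\ \gamma(z)|\partial X(z)|&\text{if $z\in V_*$ and $s\ge1$,}\\0&\text{otherwise.}\end{cases}
\]
This quantity is positive on a dense subset of $K$.
\item Put $J=\max_j|a_j|$ and, for $s\ge1$, $J_*=\sup_{z\in V_*}\gamma(z)|\partial X(z)|$. Then
\begin{equation}\label{exact}
\lim_{\delta\to0}\ \sup_{0<d(x,y)\le\delta}\frac{|X(x)-X(y)|}{d(x,y)^{\eta_s}}=\begin{cases}\kappa_sJ&\text{if }s<1,\\ \max(\kappa_1J,J_*)&\text{if }s=1,\\ J_*&\text{if }s>1,\end{cases}
\end{equation}
and this limit is positive and finite.
\end{enumerate}
\end{theorem}

\begin{remark}
Both logarithmic factors in \eqref{BLbound} are therefore unnecessary, and $d(x,y)^{\eta_s}$ cannot be replaced by a modulus of smaller order on any nonempty open set. For $s<1$ the limit \eqref{exact} has the Fr\'echet distribution function $u\mapsto\exp(-(\kappa_sc_\alpha/u)^\alpha)$. The constant $\kappa_s$ does not depend on $\alpha$; we have no closed form for it.
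\end{remark}

The proof reduces the theorem to finite sums of kernels by means of the next proposition. We write $[f]_\rho=\sup_{x,y}|f(x)-f(y)|/\rho_s(x,y)$, with $0/0=0$.

\begin{proposition}\label{convergence}
Almost surely $X_N\to X$ uniformly, $[X]_\rho<\infty$, and $[X-X_N]_\rho\to0$.
\end{proposition}

It rests on an inequality for random signs.

\begin{lemma}\label{signs}
If $z_1,\dots,z_N\in K$ are at mutual distances at least $r\in(0,1]$, then for all $b\in\mathbb R^N$,
\[
\E\Big[\sum_j\epsilon_jb_jG_s(\cdot,z_j)\Big]_\rho\le C(1+|\ln r|)\Big(\sum_jb_j^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Call the sum $f$, and let $Y_t=\sum_j\epsilon_jb_j(p_t(\cdot,z_j)-\iota)$. By the semigroup property,
\[
f(x)-f(y)=\sum_j\epsilon_jb_jg_r(z_j)+\frac1{\Gamma(s)}\int_{r^{d_w}}^\infty t^{s-1}\langle u_{t/2},Y_{t/2}\rangle\,dt .
\]
We apply Lemma \ref{local} with $M>d_h$. At most $C2^{kd_h}$ of the $z_j$ satisfy $\delta(z_j)\le2^kr$, so $\sum_j|g_r(z_j)|\le C\rho_s(x,y)$. The same lemma gives $\|u_t\|_2\le C\rho_s(x,y)t^{\nu/2-s}$ for $t\le1$, and hence $\|u_t\|_2\le C\rho_s(x,y)$ for $t\ge1$. Therefore
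\[
[f]_\rho\le C\max_j|b_j|+C\int_{r^{d_w}}^2t^{\nu/2}\|Y_{t/2}\|_2\frac{dt}t+C\int_2^\infty t^{s-1}\|Y_{t/2}\|_2\,dt .
\]
Finally $\E\|Y_{t/2}\|_2^2=\sum_jb_j^2(p_t(z_j,z_j)-\iota)$, and \eqref{heat} concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{convergence}]
Condition on $(T_j)$. Let $r_i$ be the smallest distance between two of the points $\xi_j$, $j\le2^{i+1}$. Then $\PP(r_i\le r)\le C4^ir^{d_h}$, so $\E|\ln r_i|\le C(i+1)$. By L\'evy's maximal inequality and Lemma \ref{signs}, both applied given $(\xi_j)$,
\[
\E\max_{2^i<N\le2^{i+1}}[X_N-X_{2^i}]_\rho\le C(i+1)\,2^{i(1/2-1/\alpha)} .
\]
This is summable because $\alpha<2$. So $(X_N)$ is almost surely a Cauchy sequence for $[\cdot]_\rho$. As it converges at any fixed point and $\rho_s$ is bounded, it converges uniformly and for $[\cdot]_\rho$. Each $[X_N]_\rho$ is finite by the definition of $\rho_s$.
\end{proof}

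\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{rho} and \ref{convergence}, $X$ is $\eta_s$-H\"older and
\begin{equation}\label{limit}
\sup_{z\in K}|\Lambda_z^{\eta_s}(X)-\Lambda_z^{\eta_s}(X_N)|\le[X-X_N]_{\eta_s,K}\longrightarrow0 .
\end{equation}
Almost surely the $\xi_j$ are distinct, dense, outside $V_*$, and, if $s\le1$, satisfy the conclusion of Proposition \ref{kappa}.

If $s<1$, a function regular at $z$ has $\Lambda_z^\eta=0$. By Lemma \ref{regular}, $\Lambda_z^\eta(X_N)$ equals $\kappa_s|a_j|$ if $z=\xi_j$ with $j\le N$, and vanishes otherwise. The same is true for $s=1$ and $z\notin V_*$. For $s>1$ and $z\notin V_*$, the lemma gives $\Lambda^\theta_z(X_N)=0$. In these cases the formula of Assertion 2 follows from \eqref{limit}.

Let $s\ge1$ and $z\in V_*$. Each $X_N$ is regular at $z$, and
\[
\gamma(z)|\partial X_N(z)-\partial X_{N'}(z)|\le[X_N-X_{N'}]_{\theta,K}.
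\]
So $\partial X_N(z)$ has a limit $a$, and $\Lambda_z^\theta(X-a\psi_z)=0$. Thus $X$ is regular at $z$. This completes the proof of Assertion 1 and of the formula.

Positivity on a dense set is clear for $s\le1$. Let $s>1$ and $|w|\ge1$. Apply the Gauss--Green formula on $K_w$ to the approximations $f_\eps$ of $G_s(\cdot,\xi)$ used in Lemma \ref{regular}; they converge for $[\cdot]_{\theta,K}$ by \eqref{ut2}. It shows that the three normal derivatives of $G_s(\cdot,\xi)$ at $F_w(V_0)$, on the side $K_w$, add up to $-\varphi(\xi)$, where
\[
\varphi=L^{1-s}\big(\mathbf 1_{K_w}-\iota\mu(K_w)\big).
\]
This function is bounded and is not zero in $L^2$. The corresponding sum for $X$ is $-\sum_ja_j\varphi(\xi_j)$, a nondegenerate stable variable. So almost surely every cell has a vertex $z$ with $\partial X(z)\ne0$.

Finally, by compactness, the left side of \eqref{exact} equals $\sup_z\Lambda_z^{\eta_s}(X)$. This gives Assertion 3.
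\end{proof}

\section{Pointwise regularity}

\subsection{The spectrum of singularities}

We consider the pointwise exponent
\[
h_X(x)=\liminf_{y\to x}\frac{\ln|X(y)-X(x)|}{\ln d(x,y)},
\]
which is at least $\eta_s$ everywhere by Theorem \ref{main}. For $q\ge0$, let
\[
\cP(q)=\lim_{n\to\infty}\frac1n\log_2\sum_{|w|=n}\|A_w\|^q
\]
be the pressure of the harmonic matrices. This convex function depends on neither $s$ nor $\alpha$. We define
\[
S(q)=\max\{\cP(q),\,d_h-qH\},\qquad S^*(h)=\inf_{q\ge0}\{qh+S(q)\},
\]
\[
D(h)=\max\{\alpha(h-\eta),\,S^*(h)\},\qquad \eta_s\le h\le H .
\]
We have $\cP(0)=d_h$, and constant words give $\cP(q)\ge-q\theta$. By \eqref{products},
\begin{equation}\label{pressure}
d_h-q\bar\chi\le\cP(q)\le-q\theta+\log_2(1+2\varrho^{q/2}).
\end{equation}
Hence $S^*\le d_h$, $S^*(h)=d_h$ for $h\ge\min(H,\bar\chi)$, and $S^*(h)=-\infty$ for $h<\min(\theta,H)$. If $\theta<H$, then $S^*(\theta)=0$, and $S^*$ is concave, nondecreasing and continuous on $[\theta,\infty)$. It follows that $D$ is continuous, that $D(\eta_s)=0$ and $D(H)=d_h$, and that $D$ increases strictly until it reaches $d_h$.

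\begin{theorem}\label{spectrum}
Let $\alpha\in(0,2)$ and $s>d_h/d_w$, with either boundary condition. Almost surely,
\[
\dim_{\rm H}\{x\in K:\ h_X(x)\le h\}=D(h)\qquad\text{for all }h\in(\eta_s,H].
\]
Moreover, for each $h$ such that $0<D(h)<d_h$, almost surely $\dim_{\rm H}\{h_X=h\}=D(h)$.
\end{theorem}

\begin{remark}\hfill
\begin{enumerate}
\item The affine formula $D(h)=\alpha(h-\eta)$, analogous to that of \cite{Bal}, holds on the whole interval if and only if $\cP(\alpha)\le-\alpha\eta$. Indeed $d_h-\alpha H=-\alpha\eta$, so the choice $q=\alpha$ shows that the condition is sufficient. If it fails, take $-h$ in the subdifferential of $\cP$ at $\alpha$. Then $h\ge\theta$ and $d_h\ge S^*(h)=\alpha h+\cP(\alpha)>\alpha(h-\eta)$, which also forces $h<H$.
\item If $s<1$ and $H>\bar\chi$, for instance if $s<1$ and $\alpha\le1$, then $D$ is not concave. Indeed $D(h)=\alpha(h-\eta)$ on $[\eta,\theta]$, whereas $D(\bar\chi)=d_h>\alpha(\bar\chi-\eta)$.
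\item The theorem gives the dimension of all sublevel sets, and the increasing part of the spectrum. We do not treat the level sets $\{h_X=h\}$ once $D$ has reached $d_h$.
\end{enumerate}
\end{remark}

We shall use three published results.
\begin{itemize}
\item \emph{Equilibrium states} \cite[Proposition 1.2 and Corollary 2.2]{FK}. Since the $A_i$ have no common invariant line, $\cP$ is differentiable on $(0,\infty)$. For $q>0$ there is an ergodic shift-invariant probability $\fm_q$ on $\{0,1,2\}^{\mathbb N}$ whose cylinders satisfy $\fm_q[w]\asymp2^{-|w|\cP(q)}\|A_w\|^q$. With $\chi=-\cP'(q)$, its entropy in base $2$ is $\cP(q)+q\chi$. For $\fm_q$-almost every $\omega$, writing $\omega|n=\omega_1\dots\omega_n$,
\begin{equation}\label{lyap}
\|A_{\omega|n}\|=2^{-n\chi+o(n)},\qquad \max_{0\le m\le n}2^{(n-m)\chi}\|A_{\omega_{m+1}\dots\omega_n}\|\le2^{o(n)} .
\end{equation}
The order of the factors in $A_w$ can be reversed without changing the norm, since the $A_i$ are symmetric.
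\item \emph{Mass transference} \cite[Theorem 3]{BV}. In a compact $d_h$-Ahlfors regular space, let $r_i\to0$ and $0<\beta<d_h$. If $\limsup_iB(x_i,r_i^{\beta/d_h})$ has full measure, then $\limsup_iB(x_i,r_i)$ has infinite $\beta$-dimensional Hausdorff measure.
\item \emph{Kleitman's inequality} \cite{Kle}, \cite[\S4]{Bol}. If $f_1,\dots,f_N$ have norm at least $1$ in a normed space, then $\sum_j\epsilon_jf_j$ falls in a given open unit ball with probability at most $2^{-N}\binom N{\lfloor N/2\rfloor}\le N^{-1/2}$. Passing to a quotient, this also holds for seminorms.
\end{itemize}

\subsection{Oscillations on cells}

For continuous $f$, let $b_v(f)=\sup_{K_v}|f-\Pi_vf|$. The function $\Pi_{vi}f-\Pi_vf$ is harmonic on $K_{vi}$ and bounded there by $b_v(f)$. Summing these differences along the prefixes of a word $w$, and using $\|A_i^{-1}\|=5$, we obtain
\begin{equation}\label{osc}
\osc_{K_w}f\le C\|A_w\|\osc_Kf+C\sum_{vv'=w}b_v(f)\|A_{v'}\| .
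\end{equation}
The sum runs over all splittings of $w$, empty words included. For $|v|=m$, put
\[
R_v(z)=\sum_{l=0}^m2^{-l\eta}\,5^{l-m}\,\mathbf 1\{d(z,K_v)\le2^{-l}\}.
\]

\begin{lemma}\label{details}
We have $b_v(G_s(\cdot,z))\le CR_v(z)$. If $\E_\epsilon$ denotes integration over the signs only, then for every $q>0$,
\[
\E_\epsilon\,b_v(X)^q\le C\Big(\sum_ja_j^2R_v(\xi_j)^2\Big)^{q/2}.
\]
\end{lemma}

\begin{proof}
The seminorm $b_v$ vanishes on constants. It is bounded by $2\sup_{K_v}|f|$, and by $C5^{-m}\sup_{K_v}|Lf|$ thanks to \eqref{green}. By \eqref{heat}, the times $t\ge1$ contribute at most $C5^{-m}$ to $b_v(G_s(\cdot,z))$. For $l\ge0$, the times $t\in[5^{-l-1},5^{-l}]$ contribute at most
\[
C2^{-l\eta}\min(1,5^{l-m})\big(1+2^ld(z,K_v)\big)^{-M}.
\]
Let $l_0$ be the largest $l\le m$ with $d(z,K_v)\le2^{-l}$. The terms with $l\le l_0$ are bounded by those of $CR_v(z)$. If $M>d_w$, the others add up to at most $C2^{-l_0\eta}5^{l_0-m}$. This proves the first claim.

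For $|v'|=k$, the definition of $R_v$ gives
\[
R_{vv'}\le R_v\sum_{i=0}^k2^{-i\eta}5^{i-k}\le C2^{-ck}R_v.
\]
The piecewise harmonic interpolations of $X$ converge uniformly to $X$. So by the maximum principle,
\[
b_v(X)\le\sum_{k\ge0}\ \max_{|v'|=k}\ \max_{F_{vv'}(V_1)}|X-\Pi_{vv'}X| .
\]
The $k$-th term is a maximum of $C3^k$ Rademacher series, each with standard deviation at most $C2^{-ck}\Sigma$, where $\Sigma^2=\sum_ja_j^2R_v(\xi_j)^2$. By Hoeffding's inequality, its $L^q$ norm is at most $C\sqrt{k+1}\,2^{-ck}\Sigma$. Summing over $k$ proves the second claim for $q\ge1$, and Jensen's inequality gives it for $q<1$.
\end{proof}

For the lower bounds we need the size of
\[
\sigma_p(w)=\max_{x,y\in F_w(V_0)}\|G_s(x,\cdot)-G_s(y,\cdot)\|_p .
\]

\begin{lemma}\label{scale}\hfill
\begin{enumerate}
\item If $p\ge1$ and $w=v01v'$, then $\sigma_p(w)\ge c\,2^{-|v|(\eta+d_h/p)}\|A_{v'}\|$.
\item If $1<p<d_h/\bar\chi$, then $\sigma_p(w)\le C\sum_{vv'=w}2^{-|v|\bar\chi}\|A_{v'}\|$.
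\end{enumerate}
\end{lemma}

\begin{proof}
1. Call jet of a function at a vertex the list of values and normal derivatives of all its iterated Laplacians. By the Borel theorem of \cite{RST}, every cell carries a smooth function with a prescribed jet at one vertex and zero jets at the other two. Let $\psi\in\{\psi_0,\psi_1\}$. The cell $K_{01}$ does not meet $V_0$. Applying the Borel theorem on the three adjacent $2$-cells and gluing, we get a smooth function $\varphi$ on $K$ with $\varphi\circ F_{01}=\psi$ and zero jets on $V_0$.

Let $\varphi_v=\varphi\circ F_v^{-1}$, extended by zero. It lies in the domain of every power of $L$, for both boundary conditions. If $p'$ is conjugate to $p$, scaling and \eqref{moment} give
\[
\|L^s\varphi_v\|_{p'}\le C5^{s|v|}3^{-|v|/p'}=C2^{|v|(\eta+d_h/p)} .
\]
Now $\varphi_v(x)-\varphi_v(y)=\int(G_s(x,\cdot)-G_s(y,\cdot))L^s\varphi_v\,d\mu$, and $\varphi_v\circ F_w=\psi\circ F_{v'}$. By H\"older's inequality, $\|A_{v'}\psi\|\le C2^{|v|(\eta+d_h/p)}\sigma_p(w)$. This suffices since $(\psi_0,\psi_1)$ is a basis.

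2. As $\bar\chi<\min(d_h/p,d_w)$, we have
\[
\|R_v\|_p\le C\sum_{l\le|v|}2^{-l(\eta+d_h/p)}5^{l-|v|}\le C2^{-|v|\bar\chi}.
\]
Apply \eqref{osc} to $G_s(\cdot,z)$, use Lemma \ref{details}, and take the $L^p$ norm in $z$.
\end{proof}

\subsection{Upper bound for the dimension}

\begin{proposition}\label{upper}
For each $h\in(\eta_s,H]$, almost surely $\dim_{\rm H}\{h_X<h\}\le D(h)$.
\end{proposition}

\begin{proof}
We may assume $D(h)<d_h$, and we fix $\beta\in(D(h),d_h)$. Then $h<\eta+\beta/\alpha$, and there is $q>0$ with $qh+S(q)<\beta$. So we can choose $\zeta$ with
\begin{equation}\label{zeta}
\max\big\{\cP(q),\ d_h-qH,\ \beta-q(\eta+\beta/\alpha)\big\}<\zeta<\beta-qh .
\end{equation}
We work conditionally on $(T_j)$. As in \cite{Jaf}, we first discard the points which are too well approximated by jumps. For an integer $k\ge1$ let
\[
E_k=\{x\in K:\ d(x,\xi_j)\ge k^{-1}j^{-1/\beta}\text{ for all }j\}.
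\]
The complement of $\bigcup_kE_k$ lies in $\{\xi_j:j\ge1\}\cup\limsup_jB(\xi_j,j^{-1/\beta})$, which has dimension at most $\beta$. So we fix $k$ and work on $E_k$.

Call a word $v$ good if $d(K_v,E_k)\le2^{-|v|}$. This does not depend on the signs, and prefixes of good words are good. Let $v$ be good and $l\le m=|v|$. If $d(\xi_j,K_v)\le2^{-l}$, then $d(\xi_j,E_k)\le3\cdot2^{-l}$, which forces $j\ge c2^{l\beta}$. By Lemma \ref{details} and Minkowski's inequality,
\begin{equation}\label{goodv}
\E_\epsilon\,b_v(X)^q\le C\Big(\sum_{l=0}^m2^{-l\eta}5^{l-m}U_{v,l}^{1/2}\Big)^q,\qquad U_{v,l}=\sum_{j\ge c2^{l\beta}}j^{-2/\alpha}\mathbf 1\{d(\xi_j,K_v)\le2^{-l}\}.
\end{equation}

We bound $\E U_{v,l}^{q/2}$ for an arbitrary word $v$. The number $N_i$ of indices $j\in[2^i,2^{i+1})$ with $d(\xi_j,K_v)\le2^{-l}$ is binomial, with mean at most $C2^i3^{-l}$. Therefore
\[
\E\big(2^{-2i/\alpha}N_i\big)^{q/2}\le C2^{-iq/\alpha}\times\begin{cases}2^i3^{-l}&\text{if }2^i\le3^l,\\(2^i3^{-l})^{q/2}&\text{if }2^i>3^l.\end{cases}
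\]
In the second range these bounds decrease geometrically from $C3^{-lq/\alpha}$, since $\alpha<2$. In the first range only $O(l+1)$ indices matter, and they satisfy $2^{i+1}\ge c2^{l\beta}$. There the bound is monotone in $i$, so it is largest at an endpoint. We sum over $i$, by Minkowski's inequality if $q\ge2$ and by subadditivity otherwise. This gives
\[
3^l\,2^{-lq\eta}\,\E U_{v,l}^{q/2}\le C(l+1)^C\big(2^{l(d_h-qH)}+2^{l(\beta-q(\eta+\beta/\alpha))}\big)\le C2^{l\zeta}.
\]
By \eqref{pressure} and \eqref{zeta} we also have $3\cdot5^{-q}\le2^\zeta$. Hence \eqref{goodv} yields
\[
\E\sum_{|v|=m,\ v\text{ good}}b_v(X)^q\le C(m+1)^q\sum_{l=0}^m2^{l\zeta}(3\cdot5^{-q})^{m-l}\le C(m+1)^{q+1}2^{m\zeta}.
\]
By the Borel--Cantelli lemma, the sum on the left is almost surely $O(m^{q+3}2^{m\zeta})$. Moreover $\sum_{|v'|=n}\|A_{v'}\|^q\le C2^{n\zeta}$. Inserting both bounds in \eqref{osc} and using $\zeta<\beta-qh$, we find that almost surely
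\[
\sum_{|w|=n,\ w\text{ good}}(\osc_{K_w}X)^q=O\big(2^{n(\beta-qh)}\big).
\]
So only $O(2^{n\beta})$ good $n$-cells have oscillation at least $2^{-nh}$.

Let $x\in E_k$ with $h_X(x)<h$. For infinitely many $n$ there is $y$ with $d(x,y)<2^{-n-1}$ and $|X(x)-X(y)|\ge2\cdot2^{-nh}$. Two $n$-cells containing $x$ and $y$ intersect and are good, and one of them has oscillation at least $2^{-nh}$. Thus, for infinitely many $n$, the point $x$ is within $2^{-n}$ of one of the $O(2^{n\beta})$ cells above. Such points form a set of dimension at most $\beta$. We conclude by letting $\beta$ decrease to $D(h)$.
\end{proof}

\subsection{Lower bounds for the dimension}

Say that a set is $\beta$-large if it is not a countable union of sets of Hausdorff dimension less than $\beta$. Such a set has dimension at least $\beta$. We treat the two branches of $D$ in turn.

\begin{proposition}\label{jumps}
For $\eta<h<H$, the set $\{h_X\le h\}$ is almost surely $\alpha(h-\eta)$-large.
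\end{proposition}

\begin{proof}
Put $\beta=\alpha(h-\eta)\in(0,d_h)$ and $r_l=3^{-l/\beta}$. For an $l$-cell $K_v\subset K_{01}$, consider the seminorm
\[
|f|_v=\max\{|f(x)-f(y)|:\ x\in K_v,\ y\in B(x,r_l)\}
\]
and the set $I_v=\{j\le l3^l:\xi_j\in K_v\}$. By Lemma \ref{pole}, every $j\in I_v$ satisfies
\[
|a_jG_s(\cdot,\xi_j)|_v\ge M_l:=|a_{l3^l}|\,\omega_{K_{01}}(r_l),
\]
and almost surely $M_l\ge r_l^{h+o(1)}$. Condition on everything except the signs $\epsilon_j$, $j\in I_v$. For large $l$, Kleitman's inequality bounds the conditional probability of $\{|X|_v<M_l\}$ by $(\#I_v)^{-1/2}$. As $\#I_v$ is binomial with mean $l$, $\PP(|X|_v<M_l)\to0$ uniformly in $v$.

It follows that, almost surely, $\mu$-almost every point of $K_{01}$ lies in infinitely many cells $K_v$ with $|X|_v\ge M_{|v|}$. For each such cell, let $x_v\in K_v$ and $y_v$ realize $|X|_v$. With $l=|v|$ we have $K_v\subset B(x_v,2^{-l})=B(x_v,r_l^{\beta/d_h})$. By mass transference in $K_{01}$, the set $\limsup_vB(x_v,r_{|v|})$ has infinite $\beta$-dimensional measure, so it is $\beta$-large.

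If $x\in B(x_v,r_l)$, then both $x_v$ and $y_v$ are within $2r_l$ of $x$. At one of them $X$ differs from $X(x)$ by at least $M_l/2$. Hence $h_X\le h$ on the upper limit set.
\end{proof}

\begin{proposition}\label{harmonic}
If $\theta<h<H$ and $S^*(h)<d_h$, the set $\{h_X\le h\}$ is almost surely $S^*(h)$-large.
\end{proposition}

\begin{proof}
It suffices to find a deterministic probability $\fm$ on $\{0,1,2\}^{\mathbb N}$ such that, for $\fm$-almost every $\omega$,
\begin{equation}\label{goal}
\liminf_{n\to\infty}\frac{-\log_2\fm[\omega|n]}n\ge S^*(h),\qquad\liminf_{n\to\infty}\frac{-\log_2\sigma_\alpha(\omega|n)}n\le h .
\end{equation}
Indeed, stable laws have bounded densities, so $\PP(\osc_{K_w}X<n^{-2}\sigma_\alpha(w))\le Cn^{-2}$ for $|w|=n$. For each $\omega$ with the second property, the Borel--Cantelli lemma shows that almost surely $h_X\le h$ at the point with address $\omega$. By Fubini's theorem, the image of $\fm$ in $K$ is almost surely carried by $\{h_X\le h\}$. A ball of radius $2^{-n}$ meets a bounded number of $n$-cells. So, by the first property, this image measure vanishes on all sets of dimension less than $S^*(h)$.

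Since $h>\theta$ and $S^*(h)<S(0)$, the infimum defining $S^*(h)$ is attained at some $q>0$. Then $-h$ belongs to the subdifferential of $S$ at $q$. As $h\ne H$, we must have $S(q)=\cP(q)$. Let $\chi=-\cP'(q)$, and let $\mathsf e=\cP(q)+q\chi\le d_h$ be the entropy of $\fm_q$. There is $t\in[0,1)$, with $t=0$ unless $\cP(q)=d_h-qH$, such that
\[
h=tH+(1-t)\chi,\qquad\text{and hence}\qquad S^*(h)=td_h+(1-t)\mathsf e .
\]

\emph{The case $t=0$.} Let $\fm$ be the law of $\omega=01\omega'$, where $\omega'$ has law $\fm_q$. The first part of \eqref{goal} follows from \eqref{lyap} and the estimate on $\fm_q[w]$. If $\alpha\ge1$, the second follows from Lemma \ref{scale}(1) with $v$ empty. If $\alpha<1$, fix $p\in(1,d_h/\bar\chi)$. Since $\chi\le\bar\chi$ by \eqref{products}, Lemma \ref{scale} and \eqref{lyap} give
\[
\sigma_1(\omega|n)\ge2^{-n\chi-o(n)},\qquad\sigma_p(\omega|n)\le2^{-n\chi+o(n)} .
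\]
By H\"older's inequality, $\sigma_1\le\sigma_\alpha^{\vartheta}\sigma_p^{1-\vartheta}$ for some $\vartheta\in(0,1)$. So $\sigma_\alpha(\omega|n)\ge2^{-n\chi-o(n)}$, as required.

\emph{The case $t>0$.} Now \eqref{pressure} gives $H\le\bar\chi<d_h$, and therefore $\alpha>1$. Take a rapidly increasing sequence $(n_k)$ with $n_0=0$ and $n_{k-1}=o(n_k)$, such that $l_k=\lfloor tn_k\rfloor>n_{k-1}+2$. Let $\fm$ be the law of the sequence $\omega$ built from the following independent pieces, for $k\ge1$:
\begin{itemize}
\item uniform letters in the positions $n_{k-1}<j\le l_k-2$;
\item the letters $0,1$ in the positions $l_k-1,l_k$;
\item the first letters of a sample $\omega^{k}$ of $\fm_q$ in the positions $l_k<j\le n_k$.
\end{itemize}
By \eqref{lyap} and the Borel--Cantelli lemma, if $(n_k)$ grows fast enough then almost surely, uniformly in $j\le n_k$,
\[
\log_2\|A_{\omega^k|j}\|=-j\chi+o(n_k),\qquad \log_2\fm_q[\omega^k|j]=-j\mathsf e+o(n_k).
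\]
Lemma \ref{scale}(1) with $p=\alpha$ gives
\[
\sigma_\alpha(\omega|n_k)\ge2^{-l_kH-(n_k-l_k)\chi-o(n_k)}=2^{-n_kh-o(n_k)},
\]
which is the second part of \eqref{goal}. Put $I(n)=-\log_2\fm[\omega|n]$. For $l_k\le n\le n_k$, since $\mathsf e\le d_h$ and $l_k\ge tn-1$,
\[
I(n)\ge l_kd_h+(n-l_k)\mathsf e-o(n_k)\ge nS^*(h)-o(n).
\]
For $n_k\le n\le l_{k+1}$ we have $I(n)\ge I(n_k)+(n-n_k-2)d_h\ge nS^*(h)-o(n)$. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spectrum}]
Proposition \ref{upper} for rational $h$ and the continuity of $D$ give the upper bound, almost surely for all $h$ at once. If $0<D(h)<d_h$, Proposition \ref{jumps} or Proposition \ref{harmonic} shows that $\{h_X\le h\}$ is almost surely $D(h)$-large. We use this for rational $h$. The sets $\{h_X\le h\}$ increase with $h$ and $D$ is continuous, so the lower bound follows for all $h$ at once.

Finally, fix $h$ with $0<D(h)<d_h$. Since $D$ is strictly increasing up to $h$, the set $\{h_X<h\}$ is a countable union of sets of dimension less than $D(h)$. As $\{h_X\le h\}$ is $D(h)$-large, the set $\{h_X=h\}$ has dimension $D(h)$.
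\end{proof}

\section{Fractional stable fields on Barlow spaces}

In this section $(K,d)$ is any compact connected metric space of diameter $1$ with a $d_h$-Ahlfors regular probability $\mu$. We assume that it carries a conservative symmetric diffusion with a continuous heat kernel, which for $t\le1$ is bounded above and below by expressions of the form
\[
C\,t^{-d_h/d_w}\exp\Big(-c\big(d(x,y)^{d_w}/t\big)^{1/(d_w-1)}\Big).
\]
This covers the compact fractional spaces of \cite{Bar}, such as the Sierpi\'nski carpet and the Vicsek set. We define $G_s$, $\rho_s$ and $X$ as before, with $\iota=1$. Without self-similarity, Proposition \ref{kappa} is not available. However, the normalization by $\rho_s$ gives an exact modulus with constant one.

\begin{theorem}\label{barlow}
Let $\alpha\in(0,2)$ and $s>d_h/d_w$.
\begin{enumerate}
\item There is an almost surely finite random variable $C$ such that, for all $x,y\in K$,
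\[
|X(x)-X(y)|\le C\sup_{z\in K}|G_s(x,z)-G_s(y,z)|.
\]
\item If moreover $s<1$, then $\rho_s(x,y)\asymp d(x,y)^{sd_w-d_h}$, and almost surely
\[
\lim_{\delta\to0}\ \sup_{0<d(x,y)\le\delta}\frac{|X(x)-X(y)|}{\rho_s(x,y)}=\max_j|a_j| .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The proofs of Lemma \ref{local}, Lemma \ref{signs} and Proposition \ref{convergence} use only Ahlfors regularity and \eqref{heat}, which hold here. This gives Assertion 1.

If $s<1$, then $d_h<d_w$, and \eqref{resistance} holds by the embedding theorem of \cite{GHL} and the spectral gap. So Proposition \ref{rho} and \eqref{ut2} remain valid. For $t=(\eps d(x,y))^{d_w}$ with $\eps$ small and fixed, the heat kernel bounds give $u_t(x)\ge ct^{-\nu}$. Then \eqref{ut} yields $\rho_s(x,y)\ge cd(x,y)^\eta$.

Define $\Lambda^\rho_z$ like $\Lambda_z^\eta$, with $\rho_s$ in place of $d^\eta$. By Lemma \ref{local} and \eqref{ut2}, for every $r\in(0,1]$,
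\[
|G_s(x,\xi)-G_s(y,\xi)|\le C\rho_s(x,y)\big(r/\delta(\xi)\big)^M+C_r\,d(x,y)^\theta .
\]
Let $x,y\to z\ne\xi$, and then $r\to0$. Since $\eta<\theta$, we get $\Lambda_z^\rho(G_s(\cdot,\xi))=0$.

At $z=\xi$ this quantity is at most $1$. By the second claim of Proposition \ref{rho},
\[
\rho_s(\xi,y)=\max\{G_s(\xi,\xi),G_s(y,y)\}-G_s(y,\xi).
\]
Hence $\Lambda_\xi^\rho(G_s(\cdot,\xi))=1$ whenever $\xi$ is not a strict local minimum of $y\mapsto G_s(y,y)$. There are only countably many such minima, so almost surely no $\xi_j$ is one of them. By Proposition \ref{convergence}, $\Lambda_z^\rho(X)$ equals $|a_j|$ at $z=\xi_j$ and vanishes elsewhere. Compactness concludes the proof.
\end{proof}

\end{document}
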